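\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\ka{\kappa}
\def\lbd{\lambda}
\def\sg{\sigma}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\Ga{\Gamma}
\def\esp{\mathbb{E}}
\def\pb{\mathbb{P}}
\def\rl{\mathbb{R}}
\def\ii{{\rm i}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\B{{\bf B}}
\def\G{{\bf \Gamma}}
\def\R{{\bf R}}
\def\U{{\bf U}}
\def\W{{\bf W}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Z{{\bf Z}}
\def\Un{{\bf 1}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title[L\'evy flights and the stable Peano problem]{A note on L\'evy flights in a power potential and on the stable Peano problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

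\begin{abstract}
We compute the invariant law of the Langevin equation with a two-sided power drift and an arbitrary strictly stable noise. After multiplication by an independent infinite product of beta random variables, the stationary state becomes the difference of two explicit generalized Gamma convolutions. For a linear drift, this is the Wiener-Hopf factorization. We deduce the stationary density, and the probabilities with which a small stable noise selects the two extremal solutions of Peano's equation. The latter formula solves a problem left open by Pavlyukevich and Pilipenko \cite{PaP}.
\end{abstract}

\maketitle

\section{Introduction}

A L\'evy flight in a power potential is the solution to
\begin{equation}
\label{SDE}
X_t\; =\; x\; -\; \int_0^t v(X_s)\, ds\; +\; L_t, \qquad v(x)\, =\, A_+\, x_+^\b\, -\, A_-\, x_-^\b,
\end{equation}
where $A_\pm, \b > 0$ and $x_\pm^z = |x|^z\Un_{\{\pm x > 0\}}.$ The noise $L$ is a non-deterministic strictly stable L\'evy process with index $\a\in (0,2)$ and positivity parameter $\rho = \pb[L_1 > 0],$ normalized by
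$$\log \esp[e^{\ii \xi L_1}]\; =\; -|\xi|^\a\, e^{\ii\pi\a(1/2-\rho)\,{\rm sgn}(\xi)}.$$
Throughout, we set
$$a_+ = \a\rho,\qquad a_- = \a(1-\rho),\qquad \ka = \a+\b-1,\qquad \sg_\pm = A_\pm^{-1/\ka},$$
and we assume $\ka > 0.$ Recall that $a_\pm\in [0,1],$ that $a_\pm < 1$ if $\a\le 1,$ and that the L\'evy measure of $L$ has density $c_\pm |y|^{-1-\a}$ on $\{\pm y > 0\}$ with $c_\pm = \Ga(1+\a)\sin(\pi a_\pm)/\pi.$ The condition $\ka > 0$ is the confinement threshold of \cite{DSC}. It ensures that \eqref{SDE} has a unique invariant probability, and we denote by $\X$ a random variable with this law.

With a Brownian noise, $\X$ would have a Gibbs density. With a stable noise it solves a fractional Fokker-Planck equation, and it may be bimodal in a single well \cite{CK, CG}. To our knowledge, explicit solutions have only appeared in the following situations: a linear drift, where $\X$ is stable; a symmetric Cauchy noise with $A_+ = A_-$ and $\b$ an odd integer \cite{CK, DS}; a monotone noise, which leads to the generalized stable laws studied in \cite{JSW}; and the limiting case of an infinitely deep well \cite{DHH}. The other cases have been approached through asymptotics and simulations \cite{CG, DGS, DSC}. See also \cite{BO, KMS} for integral equations satisfied by the invariant laws of general L\'evy-driven equations.

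Our solution involves two families of positive random variables. For $a\in [0,1],$ let $\tau_a$ be the measure of mass $a$ on $(0,\infty)$ given by $\tau_0 = 0,$ $\tau_1 = \delta_1$ and
$$\tau_a(dx)\; =\; \frac{\ka\,\sin(\pi a)\, x^{\ka -1}}{\pi\,(x^{2\ka} + 2\cos(\pi a)\, x^\ka + 1)}\, dx, \qquad 0 < a < 1,$$
so that $\pi\tau_a(x,\infty) = \arg (x^\ka + e^{\ii\pi a})$ for a.e. $x > 0.$ The function
\begin{equation}
\label{Ea}
E_a(\lbd)\; =\; \exp\left( -\int_0^\infty \log (1+\lbd x)\, \tau_a(dx)\right)
\end{equation}
is the Laplace transform of a generalized Gamma convolution, in the sense of Chapter 3 in \cite{Bo}. We write $E_\pm = E_{a_\pm},$ and we let $\U_+$ and $\U_-$ be independent with Laplace transforms $E_+$ and $E_-.$ Next, for $p,q > 0,$ we consider the a.s. limit
\begin{equation}
\label{W}
\W_{p,q}\; =\; \lim_{n\to\infty} \left(\frac{\Ga(n\ka + p+q)}{\Ga(n\ka +p)}\right)^{\! 1/\ka}\; \prod_{k=0}^{n-1} \B_{p+k\ka,\, q},
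\end{equation}
where the $\B_{p+k\ka, q}$ are independent beta random variables, and we put $\W_{p,0} = 1.$ The Mellin transform of $\W_{p,q}$ is the zero-free product of Gamma functions \eqref{MW} below. In all identities in law, the factors are independent.

\begin{Theo}
\label{WH}
With $\R = \W_{\a,\b},$ one has
$$\R\,\times\,\X\; \elaw\; \sg_+\U_+\, -\, \sg_-\U_-.$$
\end{Theo}

If $v(x) = x,$ then $\X\elaw \a^{-1/\a} L_1$ and $\R\elaw (\a\G_1)^{1/\a},$ where $\G_1$ is a unit exponential random variable. The left-hand side is then $L$ at an independent exponential time, and Theorem \ref{WH} is the Wiener-Hopf factorization of $L.$ Indeed, for $\ka = \a$ the function \eqref{Ea} is the Wiener-Hopf factor of Darling and Bingham \cite{Da, Bi}, later expressed through the double Gamma function in \cite{Ku}. The theorem says that this factorization survives in a non-linear well, the exponent $\ka$ being no longer tied to $a_+ + a_-.$

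\medskip

In order to get the density of $\X,$ we introduce the function
\begin{equation}
\label{G}
G(w)\; =\; \frac{1}{w}\, E_+\!\left(-\frac{\sg_+}{w}\right) E_-\!\left(\frac{\sg_-}{w}\right), \qquad \im w > 0.
\end{equation}
We will see that $G(w) = \esp[(w-\Y)^{-1}]$ for some random variable $\Y$ without atom at zero. By Stieltjes inversion, if $a_\pm < 1$ then $\Y$ has on the corresponding half-line the density
\begin{equation}
\label{g}
g(\pm x)\; =\; -\frac{1}{\pi x}\, E_\mp\!\left(\frac{\sg_\mp}{x}\right)\, \im E_\pm\!\left(\frac{e^{\ii\pi}\sg_\pm}{x}\right), \qquad x > 0.
\end{equation}
If $a_\pm = 1,$ its law on this half-line is a single atom at $\pm\sg_\pm,$ of mass $E_\mp(\sg_\mp/\sg_\pm).$

\begin{Theo}
\label{Dens}
{\em (a)} One has
$$\X\,\elaw\, \W_{1,\a-1}\times\Y\quad\mbox{if $\a\ge 1,$}\qquad\qquad \W_{\a,1-\a}\times\X\,\elaw\,\Y\quad\mbox{if $\a\le 1.$}$$

{\em (b)} The random variable $\X$ has a density $f$ which is real analytic on $\rl\setminus\{0\}.$ For $x > 0$ and $-(\a\wedge 1) < b < 0,$ it is given by the absolutely convergent integral
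$$f(\pm x)\; =\; \frac{1}{2\pi\ii}\int_{b-\ii\infty}^{b+\ii\infty} \frac{\Ga(1+z)\,\esp[\Y_\pm^z]}{\esp[\R^z]}\; x^{-z-1}\, dz.$$
\end{Theo}

The proof starts from a $2\times 2$ difference system for the Mellin transforms of $\X_\pm.$ Its matrix is essentially the exponent of the Markov additive process underlying $L$ - see \cite{CPR, KKPW}, where the second paper solves a system of this kind for the hitting time of zero. It is a ratio of Gamma functions times a trigonometric matrix. We absorb the scalar ratio into a product \eqref{W}. Such beta products were used in \cite{JSW}, and their construction from a moment recursion by means of a multiplicative martingale is borrowed from \cite{Si}. The remaining trigonometric system is a singular integral equation, which we solve by Carleman's classical method: it prescribes the boundary argument of a Cauchy transform. Formula \eqref{G} is the corresponding Markov-Krein representation \cite{Ke}.

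\medskip

Our last result concerns the repulsive equation
\begin{equation}
\label{Pe}
X^\eps_t\; =\; \int_0^t v(X^\eps_s)\, ds\; +\; \eps L_t
\end{equation}
with $\b < 1.$ For $\eps = 0$ this is Peano's example of non-uniqueness, with extremal solutions
$$y_\pm(t)\; =\; \pm\left( (1-\b)A_\pm\, t\right)^{\frac{1}{1-\b}}.$$
When the noise is Brownian, Bafico and Baldi \cite{BB} showed that the law of $X^\eps$ concentrates on $y_+$ and $y_-$ as $\eps\to 0,$ with weights proportional to $A_\pm^{1/(1+\b)}.$ The selection problem for a symmetric stable noise was first addressed in \cite{FH}. For $\a\in (1,2),$ it follows from the results of Pilipenko and Proske \cite{PiP} that $y_\pm$ are selected with some probabilities $p_\pm.$ Pavlyukevich and Pilipenko then proved that the same two numbers govern a large class of equations with regularly varying drift and multiplicative L\'evy noise, and they stated their determination as an open question - see Theorem 1.5 and Remark 1.9 in \cite{PaP}. Here is the answer.

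\begin{Theo}
\label{Peano}
Suppose $(1-\a)_+ < \b < 1$ and let $X^\eps$ be any solution to \eqref{Pe}. As $\eps\to 0,$ its law converges weakly on the Skorokhod space to $p_+\delta_{y_+} + p_-\delta_{y_-},$ where $p_- = 1-p_+$ and
$$p_+\; =\; \pb\left[A_+^{1/\ka}\,\U_+ > A_-^{1/\ka}\,\U_-\right]\; =\; \frac{1}{2}\, +\, \frac{1}{\pi}\int_0^\infty \im\!\left( E_+(-\ii A_+^{1/\ka}\xi)\, E_-(\ii A_-^{1/\ka}\xi)\right)\frac{d\xi}{\xi}\cdot$$
\end{Theo}

At the Brownian values $a_\pm = 1,$ both $\U_\pm$ are exponential and the formula returns the weights of \cite{BB}. If $\a > 1$ and $L$ has no negative jumps, then $\U_-$ is exponential and
$$p_-\; =\; E_{\a-1}\left( (A_+/A_-)^{1/\ka}\right).$$
For example, a spectrally positive $3/2$-stable perturbation of $y' = {\rm sgn}(y)\sqrt{|y|}$ selects the negative solution with probability
$$\exp\left(-\frac{1}{\pi}\int_0^\infty \frac{\log(1+x)}{1+x^2}\, dx\right)\; =\; 2^{-1/4}\, e^{-K/\pi}\; \approx\; 0.628,$$
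where $K$ is Catalan's constant.

\medskip

The three theorems are proved in Section 2, starting with Theorem \ref{Dens} (a) from which the rest follows. Section 3 deals with the integer moments of $\X$ and with the shape of $f$ near zero. We show there that a skewed noise can destroy unimodality in wells which are flatter than the harmonic one.

\section{Proofs}

\subsection{Proof of Theorem \ref{Dens} (a)} We need four lemmas. The first one collects the properties of the products \eqref{W}.

\begin{Lemm}
\label{Beta}
Let $p,q > 0$ and $\Phi(z) = \Ga(z+p+q)/\Ga(z+p).$ The limit \eqref{W} exists a.s. in $(0,\infty).$ For $\re z > -p$ one has
\begin{equation}
\label{MW}
\esp[\W_{p,q}^z]\; =\; \Phi(0)^{z/\ka}\,\prod_{k=0}^\infty \left(\frac{\Phi(k\ka+\ka)}{\Phi(k\ka)}\right)^{\! z/\ka}\! \frac{\Phi(k\ka)}{\Phi(k\ka+z)}\;\neq\; 0
\end{equation}
and
\begin{equation}
\label{RW}
\esp[\W_{p,q}^{z+\ka}]\; =\; \Phi(z)\,\esp[\W_{p,q}^z].
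\end{equation}
Moreover, for every $r\ge 0,$
\begin{equation}
\label{Alg}
\W_{p,q}\times\W_{p+q,r}\,\elaw\,\W_{p,q+r}\qquad\mbox{and}\qquad \W_{1,\ka}\,\elaw\,\G_1.
\end{equation}
Finally, $\log |\esp[\W_{p,q}^{b+\ii t}]|\sim -\pi q |t|/(2\ka)$ as $|t|\to\infty,$ locally uniformly in $b > -p.$
\end{Lemm}

\begin{proof}
Let $W_n$ be the $n$-th term in \eqref{W}. Since $\esp[\B_{p+k\ka,q}^z] = \Phi(k\ka)/\Phi(k\ka+z),$ the sequence $W_n^\ka$ is a positive martingale and $\esp[W_n^z]$ is the $n$-th partial product in \eqref{MW}. The factors of this product are $1 + O(k^{-2})$ locally uniformly in $z,$ because $(\log\Phi)''(z) = O(|z|^{-2})$ in the right half-plane. Hence all real moments of $W_n$ of order $> -p$ are bounded. This shows that the limit is positive and finite, and gives \eqref{MW} by uniform integrability. Letting $n\to\infty$ in
$$\frac{\esp[W_n^{z+\ka}]}{\esp[W_n^z]}\; =\; \Phi(z)\,\frac{\Phi(n\ka)}{\Phi(n\ka+z)}$$
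yields \eqref{RW}. Both identities in \eqref{Alg} come from $\B_{p,q}\times\B_{p+q,r}\elaw\B_{p,q+r},$ using for the second one that $n\ka\,\B_{1,n\ka}$ converges in law to $\G_1.$ Last, by Malmsten's formula,
$$\log\frac{|\esp[\W_{p,q}^{b+\ii t}]|}{\esp[\W_{p,q}^b]}\; =\; -\int_0^\infty (1-\cos tu)\,\frac{e^{-(p+b)u}(1-e^{-qu})}{u(1-e^{-u})(1-e^{-\ka u})}\, du,$$
and the fraction under the integral is equivalent to $q/(\ka u^2)$ at zero.
\end{proof}

We next consider \eqref{SDE}, which is an ordinary differential equation for $X-L.$ Since $v$ is continuous and has the sign of $x,$ it has a global solution for each path of $L.$ Since $v$ increases, the difference $D$ of two solutions keeps its sign and $|D|$ does not increase. Hence the solution is unique, it is a non-decreasing and $1$-Lipschitz function of the starting point, and it defines a Markov process with the $C_b$-Feller property. We write $\cL$ for the integro-differential generator of $L.$

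\begin{Lemm}
\label{Erg}
The equation \eqref{SDE} has a unique invariant probability. If $\b < 1$ and if the starting points $x_T$ are such that $T^{-1/(1-\b)} x_T\to 0$ in probability, then $X_T$ converges in law to $\X$ as $T\to\infty.$
\end{Lemm}

\begin{proof}
Let $V(x) = (1+x^2)^{s/2}$ with $(1-\b)_+ < s < \a\wedge 1.$ The function $\cL V$ is bounded, whereas $vV'$ is non-negative and tends to infinity with $|x|.$ It\^o's formula gives $\int_0^t \esp[vV'(X_u)]\, du\le V(x) + Ct,$ and an invariant probability exists by the Krylov-Bogoliubov theorem.

Let $X^*$ be a stationary solution and $D = X - X^*,$ where $X$ is any solution driven by the same noise. For all $K,\eta > 0,$ there is $c > 0$ such that $|v(x+d) - v(x)|\ge c|d|^\b$ whenever $|x|\le K$ and $|d|\ge\eta.$ On the event $\{|D_T|\ge\eta\},$ we therefore have
$$c\int_0^T \Un_{\{|X^*_t|\le K\}}\, dt\;\le\; \int_\eta^{|D_0|} r^{-\b}\, dr.$$
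The left-hand side is at least $cT/2$ with probability at least $1 - 2\pb[|X_0^*| > K].$ The right-hand side is $o(T)$ in probability if the starting point is fixed, and also under the assumption of the second claim. Since $K$ is arbitrary, $D_T\to 0$ in probability in both cases. This proves uniqueness and convergence.
\end{proof}

Let $\cD$ be the set of smooth functions on $\rl$ which vanish near zero and have a compactly supported derivative. For a real random variable $\Z,$ we put
$$\Delta_\Z(\vp)\; =\; \esp\left[\cL\vp(\Z) - v(\Z)\vp'(\Z)\right].$$
By It\^o's formula, $\Delta_\X$ vanishes on $\cD.$ We will use the scaling relation $\cL[\vp(\lbd\,\cdot)] = \lbd^\a(\cL\vp)(\lbd\,\cdot)$ for $\lbd > 0,$ and the elementary bound
\begin{equation}
\label{Bd}
|\cL\vp(x)|\;\le\; C_K\,\Vert\vp''\Vert_\infty\, (1+|x|)^{-\a}
\end{equation}
for every smooth $\vp$ such that $\vp'$ is supported in $[-K,K].$

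\begin{Lemm}
\label{Mell}
{\em (a)} There exists $\delta > 0$ such that $\esp[|\X|^b] < \infty$ for all $b\in (-\delta,\ka).$

{\em (b)} Let $0 < \delta\le\a\wedge 1,$ suppose $\esp[|\Z|^b] < \infty$ for all $b\in (-\delta,\ka),$ and set $M_\pm(z) = \esp[\Z_\pm^z].$ Then $\Delta_\Z$ vanishes on $\cD$ if and only if, for $-\delta < \re z < 0,$
\begin{equation}
\label{M}
A_\pm M_\pm(z+\ka)\; =\; -\frac{\Ga(z+\a)}{\Ga(z+1)}\,\times\,\frac{\sin (\pi(z+a_\pm))\, M_\pm(z) + \sin (\pi a_\pm)\, M_\mp(z)}{\sin (\pi z)}\cdot
\end{equation}
\end{Lemm}

\begin{proof}
(a) Choose $\vp\in\cD$ even, non-zero and non-decreasing on $\rl_+,$ and set $h = \cL\vp.$ Let $(1-\b)_+ < s < \a$ and $\eta = \a-s.$ Integrating $\Delta_\X(\vp(\lbd\,\cdot)) = 0$ against $\lbd^{-s-1}d\lbd$ on $(0,\Lambda)$ gives
\begin{equation}
\label{Trunc}
\esp\left[\int_0^\Lambda \lbd^{\eta-1} h(\lbd\X)\, d\lbd\right]\; =\; \esp\left[ |v(\X)|\, |\X|^{s-1}\!\int_0^{\Lambda|\X|}\! u^{-s}\vp'(u)\, du\; ;\; \X\neq 0\right].
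\end{equation}
Since $h$ is bounded, taking $\Lambda = 1$ shows that $\X$ has a finite moment of order $s+\b-1 = \ka-\eta > 0.$ Hence all moments of order in $(0,\ka)$ are finite, and \eqref{Trunc} remains bounded as $\Lambda\to\infty.$

Now $h$ is continuous with $h(0) > 0,$ so that $h\ge h(0)/2$ on some interval $[-u_0,u_0].$ By \eqref{Bd}, the integrals $\int_{u_0}^\infty \lbd^{\eta-1}|h(\pm\lbd)|\, d\lbd$ stay bounded as $\eta\to 0,$ whereas $\int_0^{u_0}\lbd^{\eta-1}d\lbd\to\infty.$ For $\eta$ small enough we thus have
$$\int_0^u\lbd^{\eta-1} h(\pm\lbd)\, d\lbd\;\ge\; (u\wedge 1)^\eta,\qquad u > 0,$$
and the left-hand side of \eqref{Trunc} is at least $\esp[(\Lambda\wedge |\X|^{-1})^\eta].$ By monotone convergence, $\esp[|\X|^{-\eta}] < \infty.$

\medskip

(b) For $0 < \re s < \a$ and $x\neq 0,$ one has the classical formula
\begin{equation}
\label{Pow}
\cL[x_+^s]\; =\; \frac{\Ga(1+s)\Ga(\a-s)}{\pi}\left(\sin (\pi(s-a_-))\, x_+^{s-\a}\, +\, \sin (\pi a_+)\, x_-^{s-\a}\right).
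\end{equation}
Indeed, for $x < 0$ this is a beta integral. For $x = 1$ and $\a\neq 1,$ the left-hand side equals
$$\Ga(-\a)\left(c_+\,\frac{\Ga(\a-s)}{\Ga(-s)}\, +\, c_-\,\frac{\Ga(1+s)}{\Ga(1+s-\a)}\right),$$
while for $x = \a = 1$ it equals $-s(\sin(\pi\rho)\cot(\pi s) + \cos(\pi\rho)).$ Both expressions reduce to \eqref{Pow} by the reflection formula.

Let $\vp\in\cD$ be supported in $(0,\infty),$ let $-\delta < \re z < 0$ and $s = z+\a.$ We have
$$\int_0^\infty \vp(\lbd x)\,\lbd^{-s-1} d\lbd\; =\; \tilde\vp(s)\, x_+^s\qquad\mbox{with}\qquad \tilde\vp(s)\, =\, \int_0^\infty\vp(\lbd)\,\lbd^{-s-1} d\lbd.$$
At any $x\neq 0,$ the operator $\cL$ may be applied under the first integral: the jumps smaller than $|x|/2$ only involve a compact range of $\lbd,$ and the other ones are absolutely integrable because $\re s < \a.$ By \eqref{Bd} and the assumption on the moments we may then take expectations, which gives
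$$\int_0^\infty \Delta_\Z(\vp(\lbd\,\cdot))\,\lbd^{-s-1} d\lbd\; =\; \tilde\vp(s)\left(\esp\left[\cL[x_+^s](\Z)\right]\, -\, sA_+ M_+(z+\ka)\right).$$
By \eqref{Pow}, the last factor vanishes if and only if \eqref{M} holds with the upper signs. Since $\lbd\mapsto\Delta_\Z(\vp(\lbd\,\cdot))$ is continuous and the Mellin transform is injective, this equation is equivalent to $\Delta_\Z(\vp) = 0$ for all such $\vp.$ The negative half-line is symmetric.
\end{proof}

The last lemma solves the trigonometric part of \eqref{M}. We first extend the functions $E_a.$ For $0 < a < 1,$ the density of $\tau_a$ is analytic in the sector $|\arg x| < \pi(1-a)/\ka$ of the Riemann surface of the logarithm, and its integral along each ray of this sector equals $a.$ We may thus rotate step by step the line of integration in \eqref{Ea}. Besides, $|\log(1+\zeta r) - \log(1+|\zeta|)|\le C + |\log r|$ for all $r > 0,$ as long as $\arg\zeta$ stays in a compact subset of $(-\pi,\pi).$ It follows that
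\begin{equation}
\label{Sect}
E_a \mbox{ is analytic for } |\arg\lbd| < \pi + \frac{\pi(1-a)}{\ka},\quad\mbox{and}\quad E_a(\lbd) = O((1+|\lbd|)^{-a})
\end{equation}
on closed subsectors. This is also true for $E_0 = 1$ and for $E_1(\lbd) = 1/(1+\lbd).$

\begin{Lemm}
\label{Carl}
{\em (a)} The function $G$ is the Cauchy transform of a random variable $\Y$ such that $\esp[|\Y|^b] < \infty$ for $-(\a\wedge 1) < b < \ka.$ For $-(\a\wedge 1) < \re z < 0,$ the functions $N_\pm(z) = \esp[\Y_\pm^z]$ satisfy
\begin{equation}
\label{N}
A_\pm N_\pm(z+\ka)\; =\; -\frac{\sin (\pi(z+a_\pm))\, N_\pm(z) + \sin (\pi a_\pm)\, N_\mp(z)}{\sin (\pi z)}\cdot
\end{equation}

{\em (b)} Suppose $\a\le 1$ and let $\delta\in (0,1].$ Every random variable which has finite absolute moments of all orders in $(-\delta,\ka)$ and satisfies \eqref{N} for $-\delta < \re z < 0$ is distributed as $\Y.$
\end{Lemm}

\begin{proof}
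Let $\nu$ be a positive measure on $\rl$ with finite absolute moments of all orders in $(-\delta,0),$ where $\delta\le 1,$ and let $G_\nu(w) = \int (w-y)^{-1}\nu(dy).$ Euler's integral $\int_0^\infty r^z(1+r)^{-1}dr = -\pi/\sin(\pi z)$ and a rotation of the contour imply
\begin{equation}
\label{MC}
\int_0^{\ii\infty} w^z\, G_\nu(w)\, dw\; =\; -\frac{\pi}{\sin(\pi z)}\int_\rl \left(e^{\ii\pi z} y_+^z + y_-^z\right)\nu(dy),\qquad -\delta < \re z < 0.
\end{equation}
We also set $\theta_\pm(x) = \arg (A_\pm x^\ka + e^{\ii\pi a_\pm})\in [0,\pi]$ for $x > 0.$

\medskip

(a) Let $\tau$ be the sum of the images of $\tau_{a_\pm}$ under $x\mapsto\pm\sg_\pm x.$ It has mass $\a,$ so that
$$\log G(w)\; =\; (\a-1)\log w\, -\, \int_\rl \log(w-y)\,\tau(dy).$$
The imaginary part is a bounded harmonic function whose boundary values are a.e.
\begin{equation}
\label{Arg}
-\theta_+(x)\quad\mbox{at $x > 0$}\qquad\mbox{and}\qquad -\pi + \theta_-(|x|)\quad\mbox{at $x < 0.$}
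\end{equation}
Hence it takes its values in $[-\pi,0],$ and $\im G\le 0.$ Since $wG(w)\to 1$ as $w\to\ii\infty,$ the function $G$ is the Cauchy transform of a probability. There is no atom at zero, since $wG(w)\to 0$ as $w\to 0$ along the imaginary axis. By \eqref{Sect}, on each half-line where the density \eqref{g} exists it is $O(|x|^{\a-1}).$ Hence $\Y$ has finite absolute moments of all orders in $(-\a,0].$

By symmetry and analyticity, it is enough to prove \eqref{N} with the upper signs and for $z$ real. If $a_+ = 1,$ it reads $A_+N_+(z+\ka) = N_+(z),$ which is true because $\Y = \sg_+$ on $\{\Y > 0\}.$ If $a_+ < 1,$ then \eqref{Sect} shows that $G$ is continuous and $O(|w|^{-1}(1\wedge |w|)^\a)$ on the closed first quadrant minus the origin. We can therefore move the contour in \eqref{MC} to the positive half-line. There, $(A_+x^\ka + e^{\ii\pi a_+})G(x)$ is real by \eqref{Arg}, which means that
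$$\im (e^{\ii\pi a_+} G(x))\; =\; \pi A_+\, x^\ka g(x).$$
Multiplying \eqref{MC} by $e^{\ii\pi a_+}$ and taking imaginary parts, we obtain \eqref{N} together with the finiteness of $N_+(z+\ka).$

\medskip

(b) Let $\nu$ be the law of such a random variable, and denote again by $N_\pm$ its Mellin transforms. Set $\nu'(dy) = A_+ y_+^\ka\,\nu(dy)$ and $F = e^{\ii\pi a_+} G_\nu + G_{\nu'}.$ By \eqref{MC},
$$m(z)\; :=\;\int_0^{\ii\infty} w^z F(w)\, dw\; =\; -\frac{\pi\left(e^{\ii\pi(z+a_+)} N_+(z) + e^{\ii\pi a_+} N_-(z) + e^{\ii\pi z} A_+ N_+(z+\ka)\right)}{\sin(\pi z)}\cdot$$
On each vertical line, $m(z) = O(e^{-\pi |\im z|})$ as $\im z\to +\infty.$ Equation \eqref{N} says that $m$ is real on $(-\delta,0),$ so that by reflection the same bound holds as $\im z\to -\infty.$ The inversion formula
$$F(w)\; =\; \frac{1}{2\pi\ii}\int_{b-\ii\infty}^{b+\ii\infty} m(z)\, w^{-z-1}\, dz$$
therefore extends $F$ analytically to $|\arg w| < \pi,$ with real values on $(0,\infty).$ By Fatou's theorem, $\im G_{\nu'}(x+\ii 0) = A_+x^\ka\,\im G_\nu(x+\ii 0)$ for a.e. $x > 0.$ We deduce
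$$(A_+x^\ka + e^{\ii\pi a_+})\, G_\nu(x+\ii 0)\,\in\,\rl\qquad\mbox{for a.e. $x > 0.$}$$
The boundary values of $G_\nu$ are a.e. non-zero, with argument in $[-\pi,0].$ If $0 < a_+ < 1,$ then $0 < \theta_+ < \pi$ and this argument must be $-\theta_+(x).$ If $a_+ = 0,$ then \eqref{N} reads $A_+N_+(z+\ka) = -N_+(z),$ so that $\nu(0,\infty) = 0$ and the argument is $0 = -\theta_+(x).$ The same reasoning on the negative half-line shows that $\arg G_\nu$ has the boundary values \eqref{Arg}. The bounded harmonic functions $\arg G_\nu$ and $\arg G$ thus coincide. Hence $G_\nu/G$ is constant, and it tends to $1$ at $\ii\infty.$
\end{proof}

We can now conclude. Suppose first $\a\le 1.$ By Lemma \ref{Mell}, the random variable $\X$ satisfies \eqref{M} in some strip $-\delta < \re z < 0.$ For $\W_{\a,1-\a},$ the function $\Phi$ in \eqref{RW} is $\Ga(z+1)/\Ga(z+\a).$ Hence $\W_{\a,1-\a}\times\X$ satisfies \eqref{N}, and it is distributed as $\Y$ by Lemma \ref{Carl} (b).

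\medskip

Suppose next $\a > 1$ and set $\Z = \W_{1,\a-1}\times\Y.$ This random variable has finite absolute moments of all orders in $(-1,\ka).$ It satisfies \eqref{M} by \eqref{RW} and \eqref{N}, so that $\Delta_\Z$ vanishes on $\cD.$ We have to show that its law is invariant.

We first remove the restriction at zero. Let $\vp,\chi\in C_c^\infty(\rl)$ with $\chi = 1$ near zero, and
$$\vp_\eta(x)\; =\;\int_0^x \vp'(y)\,\chi(y/\eta)\, dy,\qquad 0 < \eta < 1.$$
Since $\vp - \vp(0) - \vp_\eta\in\cD,$ we have $\Delta_\Z(\vp) = \Delta_\Z(\vp_\eta).$ Fix $r\in (\a-1,1).$ Applying \eqref{Bd} to the functions $\eta^{-1}\vp_\eta(\eta\,\cdot),$ we find
$$|\cL\vp_\eta(x)|\;\le\; C\eta^{1-\a}(1+|x|/\eta)^{-\a}\;\le\; C\eta^{1-\a+r}|x|^{-r},$$
whence $\esp[\cL\vp_\eta(\Z)]\to 0$ as $\eta\to 0.$ Moreover $\esp[|v(\Z)|] < \infty$ because $\b < \ka,$ and $\esp[v\vp_\eta'(\Z)]\to 0$ by dominated convergence. Therefore $\Delta_\Z(\vp) = 0.$ Using the cut-offs $\vp\,\chi(\cdot/n)$ and dominated convergence again, this extends to the set $C_b^\infty$ of smooth functions which are bounded together with all their derivatives.

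Finally, choose non-decreasing $v_n\in C_b^\infty$ converging locally uniformly to $v,$ with $|v_n(x)|\le C(1+|x|^\b).$ Let $X^n$ be the solution to \eqref{SDE} with drift $-v_n,$ and let $P^n_t$ and $P_t$ be the semigroups of $X^n$ and $X.$ For $\vp\in C_c^\infty(\rl),$ the function $u_t = P^n_t\vp$ belongs to $C_b^\infty$ and solves $\partial_t u_t = \cL u_t - v_n u_t'.$ The monotonicity of $v_n$ gives $\Vert u_t'\Vert_\infty\le\Vert\vp'\Vert_\infty.$ Since $\Delta_\Z(u_t) = 0,$ we get
$$\left|\esp[P^n_t\vp(\Z)] - \esp[\vp(\Z)]\right|\;\le\; t\,\Vert\vp'\Vert_\infty\,\esp[|v - v_n|(\Z)]\;\to\; 0.$$
The monotonicity of $v_n$ also gives $|X^n_t - X_t|\le\int_0^t |v_n - v|(X_s)\, ds\to 0,$ so that $P^n_t\vp\to P_t\vp$ pointwise. The law of $\Z$ is hence invariant, and $\Z\elaw\X$ by Lemma \ref{Erg}. \qed

\begin{Rem}
If $\a > 1,$ the definitions of $\Y$ and $\W_{1,\a-1}$ only require $\ka > 0.$ For the singular drifts with $1-\a < \b\le 0,$ the above argument still shows that $\Delta_\Z$ vanishes on $C_c^\infty(\rl),$ that is, the law of $\W_{1,\a-1}\times\Y$ solves the stationary Fokker-Planck equation. We do not discuss uniqueness in this range.
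\end{Rem}

\subsection{Proof of Theorem \ref{WH}} By \eqref{Alg}, we have $\W_{1,\a-1}\times\R\elaw\G_1$ if $\a\ge 1$ and $\R\elaw\W_{\a,1-\a}\times\G_1$ if $\a\le 1.$ In both cases, Theorem \ref{Dens} (a) yields
\begin{equation}
\label{RX}
\R\times\X\;\elaw\;\G_1\times\Y.
\end{equation}
For $\xi < 0,$ taking $w = 1/(\ii\xi)$ in \eqref{G} gives
$$\esp[e^{\ii\xi\G_1\Y}]\; =\;\esp\left[\frac{1}{1-\ii\xi\Y}\right]\; =\; wG(w)\; =\; E_+(-\ii\sg_+\xi)\, E_-(\ii\sg_-\xi),$$
which is the characteristic function of $\sg_+\U_+ - \sg_-\U_-.$ The case $\xi > 0$ follows by conjugation. \qed

\subsection{Proof of Theorem \ref{Dens} (b)} From now on $M_\pm(z) = \esp[\X_\pm^z].$ By \eqref{RX},
\begin{equation}
\label{MX}
M_\pm(z)\; =\;\frac{\Ga(1+z)}{\esp[\R^z]}\; N_\pm(z),\qquad -(\a\wedge 1) < \re z < \ka.
\end{equation}
By Mellin inversion, it suffices to show that $M_\pm(b+\ii t)$ decays exponentially as $|t|\to\infty$ for $-(\a\wedge 1) < b < 0.$ All the estimates will be locally uniform in $b.$ Since $\b-\ka = 1-\a,$ Lemma \ref{Beta} and Stirling's formula imply
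$$\log\left|\frac{\Ga(1+b+\ii t)}{\esp[\R^{b+\ii t}]}\right|\; =\;\left(\frac{\pi(1-\a)}{2\ka} + o(1)\right)|t|.$$
If $\a > 1$ we are done, because $N_\pm$ is bounded on vertical lines. If $\a\le 1,$ then $a_\pm < 1$ and we rewrite \eqref{g} as
$$g(x)\; =\;\frac{1}{2\pi\ii x}\, E_-\!\left(\frac{\sg_-}{x}\right)\left(E_+\!\left(\frac{e^{-\ii\pi}\sg_+}{x}\right) - E_+\!\left(\frac{e^{\ii\pi}\sg_+}{x}\right)\right),\qquad x > 0.$$
By \eqref{Sect}, this function is analytic in the sector
$$|\arg x|\; <\;\vartheta\; =\;\min\left(\frac{\pi(1-a_+)}{\ka}\, ,\, \pi + \frac{\pi(1-a_-)}{\ka}\right),$$
and it is $O(|x|^{-1}(1\wedge|x|)^\a)$ on closed subsectors. Rotating the line of integration in $N_+(z) = \int_0^\infty x^z g(x)\, dx,$ we get $N_+(b+\ii t) = O(e^{-\vartheta'|t|})$ for all $\vartheta' < \vartheta.$ The numbers $1-a_\pm$ are positive and at least $1-\a,$ so that $\vartheta > \pi(1-\a)/(2\ka).$ Hence $M_+$ decays exponentially, and the same holds for $M_-$ by symmetry. \qed

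\subsection{Proof of Theorem \ref{Peano}} We compare \eqref{Pe} with \eqref{SDE} by time reversal. This is the pathwise form of Siegmund's duality \cite{Sg}, familiar from risk and storage models \cite{AP}. Let $\hat\X$ be the stationary random variable of \eqref{SDE} with $L$ replaced by $-L.$ This replacement exchanges $a_+$ and $a_-,$ so that $\R\times\hat\X\elaw\sg_+\U_- - \sg_-\U_+$ by Theorem \ref{WH}. Since $\hat\X$ has no atom at zero, we obtain
$$\pb[\hat\X < 0]\; =\;\pb\left[A_+^{1/\ka}\,\U_+ > A_-^{1/\ka}\,\U_-\right]\; =\; p_+\qquad\mbox{and}\qquad\pb[\hat\X > 0]\; =\; p_-.$$
The integral expression of $p_+$ is the Gil-Pelaez inversion formula. The integral converges absolutely by \eqref{Sect}, and because $\U_\pm$ have finite moments of small positive order.

We will use twice the following consequence of the Arzel\`a-Ascoli theorem and of the sublinear growth of $v$: on a bounded time interval and for a fixed starting point, as the uniform norm of an additive perturbation tends to zero, all solutions of the perturbed equation $y' = \pm v(y)$ get uniformly close to the set of solutions of the unperturbed one.

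Fix $0 < t_0 < t$ and set $r = y_+(t_0).$ The process $\hat L_u = L_{(t-u)-} - L_{t-},$ where $0\le u\le t$ and $L_{0-} = 0,$ is distributed as $-L.$ Denote by $Z^x$ the pathwise solution to
$$Z^x_u\; =\; x\, -\,\int_0^u v(Z^x_s)\, ds\, +\,\eps\hat L_u,\qquad 0\le u\le t.$$
Almost surely, the reversed path $u\mapsto X^\eps_{(t-u)-}$ solves this equation with $x = X^\eps_t,$ and it vanishes at $u = t.$ Since $Z^x_t$ is non-decreasing in $x,$ the inequality $X^\eps_t\le r$ implies $Z^r_t\ge 0.$ Therefore
\begin{equation}
\label{Dual}
\pb[X^\eps_t > r]\;\ge\;\pb[Z^r_t < 0].
\end{equation}

The only solution to $y' = -v(y)$ starting from $r$ reaches zero at time $t_0,$ so that $Z^r_{t_0}\to 0$ in probability as $\eps\to 0.$ Let $\delta = \eps^{\a/\ka}.$ By scaling, the process
$$u\;\mapsto\;\delta^{-1} Z^r_{t_0 + \delta^{1-\b}u}$$
solves \eqref{SDE} with a noise distributed as $-L,$ up to time $T = (t-t_0)\,\delta^{\b-1}.$ Its starting point is $o(\delta^{-1}) = o(T^{1/(1-\b)})$ in probability. By Lemma \ref{Erg}, $\delta^{-1}Z^r_t$ converges in law to $\hat\X.$ Together with \eqref{Dual} and the symmetric argument, this shows that for every $t_0\in (0,t),$
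$$\liminf_{\eps\to 0}\,\pb[X^\eps_t > y_+(t_0)]\,\ge\, p_+\qquad\mbox{and}\qquad\liminf_{\eps\to 0}\,\pb[X^\eps_t < y_-(t_0)]\,\ge\, p_-.$$

The solutions on $[0,t]$ to $y' = v(y)$ starting from zero are the functions $y_\pm((\cdot - c)_+)$ with $0\le c\le t.$ Those whose terminal value is at least $y_+(t_0)$ converge uniformly to $y_+$ as $t_0\uparrow t,$ and similarly on the negative side. We deduce that for all $t,\eta > 0,$
$$\liminf_{\eps\to 0}\;\pb\Big[\sup_{s\le t}|X^\eps_s - y_\pm(s)| < \eta\Big]\;\ge\; p_\pm.$$
Since $p_+ + p_- = 1,$ the proof is complete. \qed

\section{Further comments}

Theorem \ref{WH} gives at once the integer moments of $\X.$ A standard integral shows that $\int_0^\infty x^n\,\tau_a(dx) = \sin(\pi na/\ka)/\sin(\pi n/\ka)$ for $1\le n < \ka.$ Hence, the $n$-th cumulant of $\R\times\X$ is $(n-1)!\, m_n$ with
$$m_n\; =\;\frac{\sg_+^n\,\sin(\pi na_+/\ka)\, +\, (-\sg_-)^n\,\sin(\pi na_-/\ka)}{\sin(\pi n/\ka)}\cdot$$
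In particular,
$$\esp[\X]\, =\,\frac{m_1}{\esp[\R]}\quad\mbox{if $\ka > 1$}\qquad\mbox{and}\qquad\esp[\X^2]\, =\,\frac{m_1^2 + m_2}{\esp[\R^2]}\quad\mbox{if $\ka > 2.$}$$
For the symmetric Cauchy noise and $v(x) = x^3,$ we have $\R\elaw\G_1,$ $m_1 = 0$ and $m_2 = 2.$ This gives $\esp[\X^2] = 1,$ in agreement with the density $1/(\pi(1-x^2+x^4))$ given in \cite{CK}.

\medskip

For a symmetric noise, the loss of unimodality observed in \cite{CK, CG} is associated with wells steeper than the harmonic one, that is with $\b > 1.$ Our last result shows that with a skewed noise it also occurs for $\b < 1,$ because of a cusp at the bottom of the well.

\begin{Prop}
\label{Cusp}
Suppose $\a,\b < 1$ and $0 < \rho < 1.$

{\em (a)} The density $f$ is continuous and positive at zero, and as $x\downarrow 0$ one has
$$\frac{f(\pm x)}{f(0)}\; =\; 1\, +\,\frac{\Ga(-\ka)\Ga(1+\b)}{\pi}\left(A_\mp\sin(\pi a_\pm) - A_\pm\sin(\pi(\ka - a_\mp))\right) x^\ka\, +\, o(x^\ka).$$

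{\em (b)} If $A_+ = A_- = 1,$ $a_\pm\le 1/2$ and $\rho\neq 1/2,$ then $\X$ is not unimodal for $\b$ close enough to $1.$
\end{Prop}

\begin{proof}
(a) The trigonometric matrix in the numerator of \eqref{M} has determinant $\sin(\pi z)\sin(\pi(z+\a)).$ Inverting it, we get
$$M_\pm(z)\; =\;\frac{\Ga(1+z)\Ga(1-\a-z)}{\pi}\left(A_\mp\sin(\pi a_\pm)\, M_\mp(z+\ka) - A_\pm\sin(\pi(z+a_\mp))\, M_\pm(z+\ka)\right)$$
for $-\a < \re z < 0.$ This relation extends $M_\pm$ meromorphically to the left half-plane. Its coefficients grow at most polynomially on vertical lines and the initial strip has width $\a > \ka,$ so that the exponential decay obtained in the proof of Theorem \ref{Dens} (b) persists. Since $\ka < 1,$ the two rightmost possible poles are $-1$ and $-1-\ka,$ and they are simple. By Landau's theorem on transforms of positive measures, the expectations defining $M_\pm$ converge for $\re z > -1.$ The residues of $M_+$ and $M_-$ at $-1$ are both equal to
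$$f_0\; =\;\frac{\Ga(2-\a)}{\pi}\left(A_+\sin(\pi a_-)\, M_+(\ka-1) + A_-\sin(\pi a_+)\, M_-(\ka-1)\right)\; >\; 0.$$
The residue of $M_\pm$ at $-1-\ka$ is then $f_0$ times the coefficient of $x^\ka$ in the statement. It remains to shift the contour in Theorem \ref{Dens} (b) across these two poles.

\medskip

(b) We have $\Ga(-\ka) < 0$ and $-1/2 < \ka - a_\mp = a_\pm - (1-\b) < a_\pm\le 1/2.$ By (a), $f$ has a strict local maximum at zero. If $\X$ is unimodal, its mode is hence zero. As $\b\uparrow 1,$ the laws of $\R$ and $\U_\pm$ converge to their values at $\b = 1$ by \eqref{MW} and \eqref{Ea}. By Theorem \ref{WH} the same holds for the functions $M_\pm(\ii t),$ and $\X$ converges in law to $\a^{-1/\a}L_1.$ The density of $L_1$ has derivative $-\Ga(2/\a)\sin(2\pi\rho)/(\pi\a)\neq 0$ at zero, so that the limit is not unimodal about zero. The claim follows, because unimodality about zero is preserved under weak limits.
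\end{proof}

\end{document}
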